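\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\KO}{\mathsf{KO}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\MTSpin}{\mathsf{MTSpin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\scal}{\mathrm{scal}}
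\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cstarred}{\mathbf{C}^*_{\mathrm{r}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inddiff}{\operatorname{inddiff}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\hq}{/\!\!/}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}

\title[Positive scalar curvature and displacement]{Infinite loop spaces\\ and positive scalar curvature\\ by a displacement argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a spin manifold of dimension $2n \geq 6$ which has positive scalar curvature and whose fundamental group retracts onto $G$. Ebert and Randal-Williams proved that the topological index map from $\Omega^{\infty+1}(\MTSpin(2n) \wedge BG_+)$ to the real $K$-theory of $\cstarred(G)$ factors through its space of positive scalar curvature metrics. We give a short proof of this theorem.

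In place of their theory of stable metrics and of metrics on manifolds with corners, we use the fact that a $2$-complex in the manifold can be pushed off itself, taking with it all the surgeries performed nearby.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

The Dirac operator of a closed spin manifold of positive scalar curvature (psc) is invertible, and stays so when it is twisted with a flat unitary bundle. Twisting with the Mishchenko--Fomenko bundle of a discrete group $G$ leads to Rosenberg's obstruction \cite{Ros} to the existence of psc metrics. Following Hitchin \cite{Hit}, the same fact can be used to tell psc metrics apart: the line segment between two of them gives a path of Fredholm operators with invertible ends, and such a path has an index.

Let $W$ be a compact $d$-dimensional spin manifold with collared boundary and a map to $BG$. For a psc metric $g$ on $\partial W$, write $\Riem^+(W)_g$ for the space of psc metrics on $W$ that equal $g+dt^2$ on the collar. Comparison with a fixed $h_0 \in \Riem^+(W)_g$ defines the \emph{index difference}
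\[
\inddiff^G_{h_0} : \Riem^+(W)_g \lra \Omega^{\infty+d+1}\KO(\cstarred(G)),
\]
where $\KO(\cstarred(G))$ is the real $K$-theory spectrum of the reduced group $\mathrm{C}^*$-algebra.

Ebert and Randal-Williams showed that a purely topological map factors through this one. Let $\MTSpin(d)$ be the Thom spectrum of the negative of the universal bundle over $B\Spin(d)$, and let $\lambda_{-d} : \MTSpin(d) \to \Sigma^{-d}\KO$ be its Atiyah--Bott--Shapiro Thom class. Let $\nu : \KO \wedge BG_+ \to \KO(\cstarred(G))$ be the assembly map, that is, the $\KO$-module map determined by the Mishchenko--Fomenko bundle. Put
\[
\omega := \Sigma^{-d}\nu \circ (\lambda_{-d} \wedge \id) : \MTSpin(d) \wedge BG_+ \lra \Sigma^{-d}\KO(\cstarred(G)).
\]
The purpose of this paper is to give a short proof of \cite[Theorem A]{ERW}, which reads as follows.

\begin{MainThm}[Ebert--Randal-Williams]\label{thm:main}
Let $W$ be a compact connected spin manifold of dimension $2n \geq 6$, let $g \in \Riem^+(\partial W)$ and $h_0 \in \Riem^+(W)_g$. Suppose that $G$ is a discrete group and that $f : W \to BG$ is split surjective on fundamental groups. Then there is a map $\Psi$ for which the composition
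\[
\Omega^{\infty+1}(\MTSpin(2n) \wedge BG_+) \overset{\Psi}{\lra} \Riem^+(W)_g \xrightarrow{\inddiff^G_{h_0}} \Omega^{\infty+2n+1}\KO(\cstarred(G))
\]
is homotopic to $\Omega^{\infty+1}\omega$.
\end{MainThm}

\begin{rems}\mbox{}
\begin{enumerate}[(i)]
\item The boundary may be empty, and the proof applies unchanged to the maximal group $\mathrm{C}^*$-algebra. The homotopy is obtained on the whole source, and not merely on its finite subcomplexes.
\item The case $G=1$ is due to Botvinnik, Ebert and Randal-Williams \cite{BERW}.
\item A second proof is given in \cite[\S 8]{ERWcob}. It uses the stable metrics of \cite{ERW} together with parametrised surgery in a psc cobordism category. It also covers odd dimensions, which our argument does not. Perlmutter \cite{Per} constructs maps of the same kind as $\Psi$ by parametrised Morse theory. Frenck and Hertl \cite{FH} have recently detected homotopy classes in $\Riem^+(W)$ without index theory, taking the map which produces these classes from \cite{ERWcob}.
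\end{enumerate}
\end{rems}

\subsection{Surgeries in a displaceable region}

The geometric core of \cite{ERW} consists in showing that certain gluing maps between spaces of psc metrics are equivalences, and that certain mapping class groups act on these spaces through abelian groups. Both statements concern metrics on handlebodies with ever more complicated boundaries, and this is the reason for the theory of corners and of stable metrics developed there.

We shall never cut a psc metric along the boundary of a handlebody. Instead we create the handlebodies inside $W$ by surgery, and let their diffeomorphisms act on the metrics of the whole surgered manifold. The equivalences then come directly from Chernysh's surgery theorem, and commutativity comes from the result below.

\begin{defn}
A surgery on a $k$-sphere in the interior of a $d$-manifold is \emph{admissible} if $2 \leq k \leq d-3$. A compact codimension zero submanifold $P \subset \inter W$ is \emph{displaceable} if $\tau(P) \cap P = \emptyset$ for some diffeomorphism $\tau$ of $W$ that is isotopic to the identity relative to the collar.
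\end{defn}

\begin{MainThm}\label{thm:displacement}
Let $W$ be a compact manifold, $g \in \Riem^+(\partial W)$, and let $P \subset \inter W$ be displaceable. Let $Q$ be obtained from $P$ by a finite sequence of admissible surgeries, and put $W_Q := (W \setminus \inter P) \cup Q$. Then the action homomorphism
\[
\pi_0\Diff_\partial(Q) \lra \pi_0\hAut(\Riem^+(W_Q)_g)
\]
has abelian image.
\end{MainThm}

Here $\Diff_\partial(Q)$ consists of the diffeomorphisms which are the identity near $\partial Q$. In general $Q$ is not displaceable in $W_Q$, and its mapping class group is far from abelian. The point is that the surgeries can be performed a second time in $\tau(P)$ without changing the homotopy type of the space of metrics.

\begin{rem}
The closest earlier results are \cite[Theorem 4.1]{BERW} and its generalisation in \cite[\S 4.1]{ERW}. More precise information on actions of this kind is given in \cite[\S 7]{ERWcob} and, using parametrised Morse theory, by Frenck \cite{Fre}. Moving supports apart to make homeomorphisms commute is an old device, see for example \cite{Mat}. What we add is its combination with surgery.
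\end{rem}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Theorem \ref{thm:displacement} is proved in Section \ref{sec:displacement}. In Section \ref{sec:fibration} we apply it to a neighbourhood $P$ of a $2$-complex in $W$ with fundamental group $G$. Surgeries in $P$ produce a growing sequence of handlebodies. The colimit $B$ of the classifying spaces of their diffeomorphism groups carries a fibration with fibre $\Riem^+(W)_g$, and has an acyclic map to $\Omega^\infty_0(\MTSpin(2n) \wedge BG_+)$. As the monodromy is abelian, the fibration extends along this map, and $\Psi$ is the fibre transport of the extension. In Section \ref{sec:index} we compute $\inddiff^G_{h_0} \circ \Psi$.

The plan of extending a fibration along an acyclic map comes from \cite{BERW}, and the approximation by Moore--Postnikov stages in \S\ref{subsec:stable-homology} comes from \cite[\S 4]{ERW}. The use of the Lichnerowicz formula on spaces of long manifolds in Section \ref{sec:index} is an idea of \cite[\S 8]{ERWcob}. It takes the place of the additivity theorem and the relative index construction of \cite{BERW}.

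We quote three substantial results: Chernysh's surgery theorem (Theorem \ref{thm:chernysh}), the theorem of Galatius and Randal-Williams on stable homology (Theorem \ref{thm:grw}), and the family index theorem in Ebert's form (Theorem \ref{thm:index}). The first two, and a family index theorem, are also inputs to \cite{ERW}. No result of \cite{ERW} or \cite{ERWcob} is used.

\section{Surgery and displacement}\label{sec:displacement}

\subsection{Surgery equivalences}\label{subsec:surgery}

Let $N$ be a compact $d$-manifold with a collar and let $g \in \Riem^+(\partial N)$. We write $\Riem(N)_g$ for the convex space of all metrics equal to $g+dt^2$ on the collar. Its open subspace $\Riem^+(N)_g$ has the homotopy type of a CW complex, and shortening the collar does not change this homotopy type \cite[\S 2.1]{EF}. We therefore take collars to be disjoint from whatever is done in the interior.

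For $m \geq 3$ fix a torpedo metric $g_\tor^m$ on $\bR^m$, as in \cite[\S 2.3]{EF}. This is a rotationally symmetric psc metric which outside a disc $D^m$ is a cylinder on the unit sphere $(S^{m-1},g_\circ^{m-1})$. For an embedding $\phi : S^k \times \bR^{d-k} \to \inter N$ with $2 \leq k \leq d-3$, put
\[
N^\circ := N \setminus \phi(S^k \times \inter D^{d-k}), \qquad N_\phi := N^\circ \cup (D^{k+1} \times S^{d-k-1}).
\]
Give $N^\circ$ the boundary condition $g^\circ := g \sqcup (g_\circ^k + g_\circ^{d-k-1})$. Gluing in $g_\circ^k + g_\tor^{d-k}$, respectively $g_\tor^{k+1} + g_\circ^{d-k-1}$, defines maps
\begin{equation}\label{eq:zigzag}
\Riem^+(N)_g \lla \Riem^+(N^\circ)_{g^\circ} \lra \Riem^+(N_\phi)_g.
\end{equation}

\begin{thm}[Chernysh]\label{thm:chernysh}
Both maps in \eqref{eq:zigzag} are homotopy equivalences.
\end{thm}

Each map is the inclusion of the metrics which are standard on a tube around a sphere of codimension at least $3$. So this is Chernysh's refinement \cite{Che} of the Gromov--Lawson theorem \cite{GL}, for which see \cite[Theorem 1.2]{EF}. Since the spheres lie in the interior, fixing $g$ simply means passing to a fibre of the restriction to $\partial N$, which is a Serre fibration on all three spaces \cite[Theorem 1.1]{EF}. We write
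\[
s_\phi : \Riem^+(N)_g \lra \Riem^+(N_\phi)_g
\]
for the isomorphism in the homotopy category given by \eqref{eq:zigzag}.

\begin{lem}\label{lem:formal}
The following identities hold in the homotopy category.
\begin{enumerate}[(i)]
\item If $u : N \to N'$ is a diffeomorphism respecting the collars and boundary conditions, and $\bar{u} : N_\phi \to N'_{u\phi}$ is the induced diffeomorphism, then $\bar{u}_* s_\phi = s_{u\phi} u_*$.
\item If $\phi$ and $\psi$ are admissible and have disjoint images, then $s_\psi s_\phi = s_\phi s_\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), pushing metrics forward along $u$ is an isomorphism between the two diagrams \eqref{eq:zigzag}.

For (ii), remove both tubes from $N$. Each of the two holes can be left open or be filled in one of two ways. The nine resulting spaces of psc metrics and the gluing maps between them form a strictly commutative $3 \times 3$ diagram. All its maps are equivalences by Theorem \ref{thm:chernysh}, and the two sides of (ii) are the two ways around its perimeter.
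\end{proof}

\subsection{Proof of Theorem \ref{thm:displacement}}

Let $\tau$ displace $P$. Use it to copy the given sequence of surgeries to $P' := \tau(P)$, and call the result $Q'$. Then $\tau$ induces a diffeomorphism $\bar\tau : W_Q \to W_{Q'}$ taking $Q$ to $Q'$. As $P$ and $P'$ are disjoint, we may also perform both sequences, and obtain a manifold $W_{Q,Q'}$ containing $Q$ and $Q'$ disjointly.

Write $s$ for any composite of the equivalences $s_\phi$ along the first sequence, and $s'$ for any composite along the second. By repeated use of Lemma \ref{lem:formal} (ii), the square
\[
\xymatrix{
\Riem^+(W)_g \ar[r]^-{s} \ar[d]_{s'} & \Riem^+(W_Q)_g \ar[d]^{s'} \\
\Riem^+(W_{Q'})_g \ar[r]^-{s} & \Riem^+(W_{Q,Q'})_g
}
\]
commutes in the homotopy category. Let $e$ be its diagonal. For $u \in \Diff_\partial(Q)$ and $v' \in \Diff_\partial(Q')$, define elements of $\pi_0\hAut(\Riem^+(W)_g)$ by
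\[
\rho(u) := s^{-1}u_*s, \qquad \rho'(v') := (s')^{-1}v'_*s'.
\]
We have to show that $\rho$ has abelian image.

The diffeomorphism $u$ is the identity where the second sequence of surgeries takes place. By Lemma \ref{lem:formal} (i) it commutes with the right-hand vertical map, and so $\rho(u) = e^{-1}u_*e$. In the same way $\rho'(v') = e^{-1}v'_*e$. In $W_{Q,Q'}$ the supports of $u$ and $v'$ are disjoint. Hence $\rho(u)$ commutes with $\rho'(v')$.

Now let $v \in \Diff_\partial(Q)$ and take $v' := \bar\tau v \bar\tau^{-1}$. Lemma \ref{lem:formal} (i) gives $\bar\tau_* s = s'\tau_*$, so
\[
\rho'(v') = \tau_*\,\rho(v)\,\tau_*^{-1} = \rho(v),
\]
because $\tau$ is isotopic to the identity. Thus $\rho(u)$ commutes with $\rho(v)$. \qed

\section{Construction of the fibration}\label{sec:fibration}

From now on $W$, $f$, $g$ and $h_0$ are as in Theorem \ref{thm:main}, and $d=2n$. Let
\[
\theta : Y := B\Spin(d) \times BG \lra BO(d)
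\]
be the evident map, made into a fibration. A \emph{$\theta$-structure} on a $d$-manifold is a bundle map from its tangent bundle to the bundle classified by $\theta$. The spin structure and $f$ provide one on $W$. The associated Thom spectrum is $\MT\theta = \MTSpin(d) \wedge BG_+$, and we put $X := \Omega^\infty_0\MT\theta$.

The fibre of $\theta$ has no homotopy groups above degree $1$. By obstruction theory,
\begin{equation}\label{eq:extension}
\parbox{0.8\textwidth}{\emph{a $\theta$-structure extends over cells of dimension at least $3$, and the space of extensions is contractible.}}
\end{equation}

\subsection{A sequence of handlebodies}

By a \emph{handlebody} we mean a compact connected $2n$-manifold $C$ built from handles of index at most $n$. Dually, $C$ is obtained from $\partial C$ by attaching cells of dimension at least $n$.

\begin{lem}\label{lem:P}
There is a displaceable handlebody $P \subset \inter W$ whose structure map $P \to Y$ is $2$-connected.
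\end{lem}

\begin{proof}
The group $G$ is a retract of a finitely presented group, so it is finitely presented \cite[Lemma 1.3]{Wall}. Let $K$ be a finite connected $2$-dimensional simplicial complex with fundamental group $G$. Since $K$ is $2$-dimensional, a splitting $G \to \pi_1(W)$ of $\pi_1(f)$ is induced by a map $K \to \inter W$. As $d > 4$, general position makes this a piecewise smooth embedding, and also provides an isotopy of $W$, fixed on the collar, which moves $K$ off itself. A sufficiently thin smooth regular neighbourhood $P$ of $K$ is then displaceable, and has handles of index at most $2$. The map $P \to Y$ is an isomorphism on $\pi_1$, and $\pi_2(Y)=0$.
\end{proof}

Fix such a $P$, and a $(2n-1)$-disc $\Delta \subset \partial P$.

\begin{lem}\label{lem:C}
There are $\theta$-manifolds $P = C_0 \subset C_1 \subset \cdots$ such that $\bigcup_p C_p \to Y$ is $n$-connected, and each $C_{p+1}$ is obtained from $C_p$ by attaching one handle, of index between $3$ and $n$, away from $\Delta$.
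\end{lem}

\begin{proof}
Suppose that $C_p$ has been constructed and let $\xi \in \pi_j(Y,C_p)$ with $3 \leq j \leq n$. We recall how to kill $\xi$ by a handle. The pair $(C_p,\partial C_p)$ is $(n-1)$-connected, so $\xi$ is represented by a map $S^{j-1} \to \partial C_p$ together with a nullhomotopy in $Y$. As $2(j-1) < 2n-1$, we may take this map to be an embedding which misses $\Delta$. The nullhomotopy gives a stable framing of its normal bundle. This bundle has rank $2n-j > j-1$, so the stable framing comes from an actual framing. Attach a $j$-handle using that framing. The nullhomotopy extends the $\theta$-structure over the handle, and $\xi$ becomes zero.

The groups $\pi_j(Y,C_p)$ are countable, because the homotopy groups of $Y$ and $C_p$ are. By a diagonal enumeration we can therefore arrange that each element of each of them, for $3 \leq j \leq n$, is killed at some later stage. The pairs $(Y,C_p)$ remain $2$-connected throughout, so the union maps to $Y$ by an $n$-connected map.
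\end{proof}

\subsection{Stable homology}\label{subsec:stable-homology}

Let $\theta' : Y' \to BO(2n)$ be a fibration with $Y'$ connected, whose fibre has vanishing homotopy groups in degrees $\geq n$. An example is $\theta$. Let $C$ be a handlebody with a $\theta'$-structure. The space of all $\theta'$-structures on $C$ which agree with the given one on $\partial C$ is contractible. Hence the universal bundle over $B\Diff_\partial(C)$ has such a structure on its fibres, and we build this contractible choice into the classifying space and into Borel constructions over it.

The parametrised Pontrjagin--Thom construction maps $B\Diff_\partial(C)$ to the space of paths in $\Omega^{\infty-1}\MT\theta'$ between the points given by $\emptyset$ and $\partial C$. Returning along the path assigned to the basepoint gives a map
\[
\alpha_C : B\Diff_\partial(C) \lra \Omega^\infty_0\MT\theta'.
\]
Up to homotopy it is natural in $\theta'$, and compatible with enlarging $C$ by a fixed cobordism, since the path of that cobordism cancels. An explicit model is recalled in \S\ref{subsec:paths}.

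Let $H := (S^n \times S^n) \setminus \inter D^{2n}$. We write $C \natural qH$ for the boundary connected sum of $C$ with $q$ copies of $H$, each carrying the standard $\theta'$-structure of \cite[\S 2.2]{GRW}, which is induced by a framing.

\begin{thm}[Galatius--Randal-Williams]\label{thm:grw}
If the structure map $C \to Y'$ is $n$-connected, then the Pontrjagin--Thom map
\[
\hocolim_q B\Diff_\partial(C \natural qH) \lra \Omega^\infty_0\MT\theta'
\]
is acyclic, i.e.\ an isomorphism on homology for all local coefficient systems on the target.
\end{thm}

This is \cite[Theorem 1.5]{GRW}, restricted to one path component. The spaces of $\theta'$-structures which occur there are contractible in our situation, as explained above. Since $Y$ need not receive an $n$-connected map from a compact manifold, we need one more colimit.

\begin{prop}\label{prop:acyclic}
There are $\theta$-manifolds $P = A_0 \subset A_1 \subset \cdots$, each obtained from the previous one by attaching one handle of index between $3$ and $n$, with the following property. Any map
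\[
\hocolim_p B\Diff_\partial(A_p) \lra X
\]
whose restriction to each $B\Diff_\partial(A_p)$ is homotopic to $\alpha_{A_p}$ is acyclic.
\end{prop}

\begin{proof}
Form $C_{p,q} := C_p \natural qH$ at the disc $\Delta$, so that these manifolds increase with both $p$ and $q$. Adding a copy of $H$ amounts to attaching two $n$-handles. We let $(A_p)$ be a refinement of $C_{0,0} \subset C_{1,1} \subset \cdots$ into single handle attachments.

Let $C_p \to Y_p \to Y$ be the functorial $n$th Moore--Postnikov factorisation. Thus $\pi_i(Y_p)$ is $\pi_i(C_p)$ for $i<n$, the image of $\pi_n(C_p)$ in $\pi_n(Y)$ for $i=n$, and $\pi_i(Y)$ for $i>n$. Theorem \ref{thm:grw} applies to $C_p$ and $\theta_p : Y_p \to BO(2n)$. By Lemma \ref{lem:C} we have $\hocolim_p Y_p \simeq Y$, and hence $\hocolim_p \Omega^\infty_0\MT\theta_p \simeq X$.

Let $L := \bZ[\pi_1 X]$, viewed as a local system on $X$ and on the spaces mapping to it. Pointed maps to a connected $H$-space which are freely homotopic are also pointedly homotopic. So the Pontrjagin--Thom maps induce compatible maps on homology with coefficients in $L$, and give isomorphisms
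\begin{align*}
\colim_p H_*(B\Diff_\partial(A_p);L) &= \colim_p \colim_q H_*(B\Diff_\partial(C_{p,q});L) \\
&\cong \colim_p H_*(\Omega^\infty_0\MT\theta_p;L) \cong H_*(X;L).
\end{align*}
For the same reason, any map as in the statement induces this isomorphism. A map to $X$ which is an isomorphism on homology with coefficients in $\bZ[\pi_1 X]$ is acyclic \cite[\S 1]{HH}.
\end{proof}

\subsection{Realising the handles by surgery}

\begin{lem}\label{lem:realise}
There are manifolds $P = Q_0, Q_1, \ldots$ and embeddings $A_p \subset \inter Q_p$, each extending the previous one, such that $Q_{p+1}$ is obtained from $Q_p$ by one admissible surgery disjoint from $A_p$.
\end{lem}

\begin{proof}
Embed $A_0$ in $\inter P$ by shrinking along a collar. Suppose that $A_p \subset \inter Q_p$ is given, and that the next handle is attached along $S^k \times D^{d-k-1} \subset \partial A_p$. Here $2 \leq k \leq n-1 \leq d-3$. Choose an exterior collar $\partial A_p \times [0,3] \subset \inter Q_p$, and do surgery on the tube
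\[
S^k \times \bigl(D^{d-k-1} \times [1,2]\bigr) \cong S^k \times D^{d-k}.
\]
This surgery is admissible and disjoint from $A_p$. It glues in $D^{k+1} \times \partial(D^{d-k-1} \times [1,2])$, so the result $Q_{p+1}$ contains
\[
A_p \cup \bigl(S^k \times D^{d-k-1} \times [0,1]\bigr) \cup \bigl(D^{k+1} \times D^{d-k-1} \times \{1\}\bigr),
\]
which is a copy of $A_{p+1}$.
\end{proof}

Put $W_p := (W \setminus \inter P) \cup Q_p$, so that $W_0 = W$. Let $W_p^\circ$ be the common part of $W_p$ and $W_{p+1}$, as in \S\ref{subsec:surgery}. It contains $A_p$. The manifold $W_{p+1}$ is obtained from $W_p^\circ$ by attaching cells of dimensions $k+1 \geq 3$ and $d$. So by \eqref{eq:extension} all the $W_p$ inherit $\theta$-structures from $W$, and by the uniqueness in \eqref{eq:extension} we may assume that these restrict to the given structures on the $A_p$.

\subsection{The fibration and its extension}

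Define pairs of Borel constructions
\begin{align*}
(B_p,T_p) &:= \bigl(\Riem(W_p)_g \hq \Diff_\partial(A_p),\ \Riem^+(W_p)_g \hq \Diff_\partial(A_p)\bigr), \\
(B_p^\circ,T_p^\circ) &:= \bigl(\Riem(W_p^\circ)_{g^\circ} \hq \Diff_\partial(A_p),\ \Riem^+(W_p^\circ)_{g^\circ} \hq \Diff_\partial(A_p)\bigr).
\end{align*}
The gluing maps \eqref{eq:zigzag} are $\Diff_\partial(A_p)$-equivariant and are defined on all metrics. They therefore give a diagram
\begin{equation}\label{eq:telescope}
(B_0,T_0) \lla (B_0^\circ,T_0^\circ) \lra (B_1,T_1) \lla (B_1^\circ,T_1^\circ) \lra \cdots.
\end{equation}
Let $(B,T)$ be its homotopy colimit, the union of the mapping cylinders.

Both $B_p$ and $B_p^\circ$ are models for $B\Diff_\partial(A_p)$. By Theorem \ref{thm:chernysh}, every arrow in \eqref{eq:telescope} induces an equivalence between the homotopy fibres of the inclusions of the subspaces. In particular the arrows pointing left are equivalences of pairs. Homotopy fibres commute with sequential homotopy colimits, so we obtain a homotopy fibre sequence
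\[
\Riem^+(W)_g \lra T \lra B \simeq \hocolim_p B\Diff_\partial(A_p),
\]
in which the fibre is identified with that of $T_0 \to B_0$.

\begin{prop}\label{prop:extension}
Let $\alpha : B \to X$ be a map whose restriction to each $B_p$ is homotopic to $\alpha_{A_p}$. Then there is a homotopy cartesian square
\[
\xymatrix{
T \ar[r] \ar[d] & T^+ \ar[d] \\
B \ar[r]^-{\alpha} & X
}
\]
in which both horizontal maps are acyclic.
\end{prop}

\begin{proof}
The map $\alpha$ is acyclic by Proposition \ref{prop:acyclic}. In particular $H_1(B) \cong H_1(X) = \pi_1(X)$, so the kernel of $\pi_1(\alpha)$ is the commutator subgroup of $\pi_1(B)$.

Let $c : B \to B\hAut(\Riem^+(W)_g)$ classify $T \to B$. Any two elements of $\pi_1(B)$ come from $\pi_0\Diff_\partial(A_p)$ for a common $p$. Up to a simultaneous conjugation, their monodromies are given by their actions on $\Riem^+(W_p)_g$. Since $A_p \subset Q_p$, these commute by Theorem \ref{thm:displacement}. Hence $\pi_1(c)$ vanishes on the kernel of $\pi_1(\alpha)$.

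By the universal property of acyclic maps \cite[\S 3]{HH}, the map $c$ factors through $\alpha$ up to homotopy. Let $T^+ \to X$ be the fibration classified by the factorisation. The map $T \to T^+$ has the same homotopy fibres as $\alpha$, so it is acyclic too.
\end{proof}

\section{The secondary index}\label{sec:index}

\subsection{The index of a long manifold}

We work in the setting of \cite{Eb2}. A space is specified there by saying what its smooth families are, and natural constructions on families give maps and homotopies. We regard the Borel constructions above in this way, as spaces of smooth bundles with fibrewise metrics and $\theta$-structures.

For $m=0,1$ let $\cK_m \simeq \Omega^{\infty+d-m}\KO(\cstarred(G))$ be the space of cycles of \cite[\S 2.3]{Eb2}. These are odd self-adjoint unbounded Fredholm operators on Hilbert $\cstarred(G)$-modules, with the appropriate Clifford symmetry. The subspace $\cK_m^\times$ of invertible cycles is contractible. Tensoring with the standard $\mathrm{Cl}^{1,1}$-module adjoins to a cycle $D$ an odd self-adjoint involution $\gamma$ which anticommutes with it. The Bott equivalence $\beta : \cK_0 \to \Omega\cK_1$ sends $D$ to the loop $a \mapsto D+a\gamma$, where $a \in \bR$, completed by the zero cycle at $a = \pm\infty$.

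On a Riemannian $\theta$-manifold, let $D$ be the Dirac operator twisted with the Mishchenko--Fomenko bundle. For a real function $y$, the Lichnerowicz formula gives
\begin{equation}\label{eq:estimate}
(D+y\gamma)^2 = D^2 + y^2 + [D,y]\gamma \;\geq\; \tfrac14\scal + y^2 - |dy|.
\end{equation}
We use the following analytic facts from \cite[\S 2]{Eb1}, on which the definition of the index difference also rests. Consider a smooth family of manifolds without boundary, admitting a function that is proper over the base and has bounded fibrewise gradient. Then the operators $D$, and the operators $D+y\gamma$, form self-adjoint families. Such a family is Fredholm if its square has a positive lower bound outside a compact set, and invertible if it has one everywhere. Both conditions are to hold locally uniformly over the base.

For example, for $h \in \Riem(W)_g$ let $D_h$ be the Dirac operator of $\widehat{W} := W \cup (\partial W \times [0,\infty))$. This defines a map of pairs
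\begin{equation}\label{eq:dirac}
(\Riem(W)_g,\Riem^+(W)_g) \lra (\cK_0,\cK_0^\times), \qquad h \longmapsto D_h.
\end{equation}
By definition $\inddiff^G_{h_0}$ sends $h$ to the path $t \mapsto D_{(1-t)h_0+th}$. In other words, it is the map $\Riem^+(W)_g \to \Omega\cK_0$ that \eqref{eq:dirac} induces on homotopy fibres over $h_0$.

Let $\cD$ be the space of \emph{long manifolds}. A family of these is a submersion with $d$-dimensional fibres without boundary, with a fibrewise $\theta$-structure and metric, and with a real function $x$ which is proper over the base and satisfies $|dx| \leq 1$ on the fibres. The basepoint is the empty manifold. The metric is a nonempty convex choice, so \cite{GMTW, GRW10} provide an equivalence $\cD \simeq \Omega^{\infty-1}\MT\theta$. We use it to identify $X$ with the basepoint component of $\Omega\cD$. Since $(D+x\gamma)^2 \geq x^2-1$, there is a map
\[
\ind : \cD \lra \cK_1, \qquad (M,x) \longmapsto D+x\gamma.
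\]
We put $\cD^\times := \ind^{-1}(\cK_1^\times)$.

\begin{thm}[Ebert]\label{thm:index}
The map $\ind$ is homotopic to $\Omega^{\infty-1}\omega$.
\end{thm}

\begin{proof}
This is \cite[Theorem 4.1]{Eb2}, except that the result there is stated one spectrum level at a time, so that we have to exclude a phantom map. Ebert extends $\ind$ to a weak map on a spectrum of manifolds that is stably equivalent to $\MT\theta$. (As $|dx| \leq 1$, his auxiliary rescaling of $D$ may be taken to be trivial.) Strictifying it as in \cite[\S 2.1]{Eb2} gives a spectrum map $\omega' : \MT\theta \to \Sigma^{-d}\KO(\cstarred(G))$ with $\ind \simeq \Omega^{\infty-1}\omega'$. His theorem identifies $\omega'$, on each space of the spectrum $\MT\theta$, with the product of the Thom class and the Mishchenko--Fomenko class, that is, with $\omega$. Under the Thom isomorphism, $\omega'-\omega$ therefore becomes a $\KO$-module map
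\[
\KO \wedge B\Spin(d)_+ \lra F(BG_+,\KO(\cstarred(G)))
\]
which is null over every finite subcomplex of $B\Spin(d)$. To see that it is null, it is enough to know that its source is a wedge of finite $\KO$-modules.

By Bousfield's criterion for freeness in united $K$-theory \cite[Theorem 3.2]{Bou}, if $E$ is a spectrum with $KU_*(E)$ free abelian, then $\KO \wedge E$ is a wedge of shifts of $\KO$, $\KO \wedge C\eta$ and $\KO \wedge C\eta^2$. Let $R$ be the complex representation ring of $\Spin(d)$, which is a polynomial ring, and let $I$ be its augmentation ideal. The Atiyah--Segal completion theorem \cite{AS} gives $KU_1(B\Spin(d))=0$ and $KU_0(B\Spin(d)) = \colim_m \mathrm{Hom}(R/I^m,\bZ)$. The latter group is free on the duals of the monomials, so the criterion applies.
\end{proof}

\subsection{Cobordisms as paths}\label{subsec:paths}

Fix $0<\epsilon<1$ with $\scal(g) > 4\epsilon$. The metrics $g_\circ^k + g_\circ^{d-k-1}$ with $2 \leq k \leq d-3$ have scalar curvature at least $4$, so all the boundary conditions $g^\circ$ satisfy the same inequality.

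Let $V : M_0 \leadsto M_1$ be a $\theta$-cobordism with a metric which is a product $g_i+dt^2$ on the collars. We allow components of length zero. For $a \in \bR$ form the long manifold
\[
(M_0 \times (-\infty,a]) \cup V \cup (M_1 \times [a,\infty)).
\]
Here $x$ is the second coordinate on the cylinders, which carry the metrics $g_i + \epsilon^{-2}dx^2$, and $x$ is \emph{constant}, equal to $a$, on $V$. We smooth $x$ near the seams by convolving in the arc length direction with a fixed even bump function, narrower than the collars. Then $|dx| \leq \epsilon$, and $dx=0$ outside the cylinders and collars. The family extends smoothly to $a=\pm\infty$ if the parts where $x$ is infinite are discarded. As $a$ decreases from $+\infty$ to $-\infty$ we obtain a path $\ell(V)$ in $\cD$ from $M_0 \times \bR$ to $M_1 \times \bR$. Up to a linear homotopy of $x$ this is the usual path associated with a cobordism, so under $\cD \simeq \Omega^{\infty-1}\MT\theta$ it is the Pontrjagin--Thom construction.

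Now let $N = (N_z)_{z \in Z}$ be a family of such cobordisms $\emptyset \leadsto M$, with fixed data on $M$, over a space with basepoint $z_0$. Define
\[
\Lambda_N : Z \lra \Omega\cD, \qquad z \longmapsto \ell(N_z) * \overline{\ell(N_{z_0})},
\]
where $*$ is concatenation and the bar reverses a path. For the universal bundle of a handlebody $C$, this is the map $\alpha_C$ of \S\ref{subsec:stable-homology}.

\begin{lem}\label{lem:gluing}
Let $V : M \leadsto M'$ be a fixed cobordism as above.
\begin{enumerate}[(i)]
\item The maps $\Lambda_{N \cup V}$ and $\Lambda_N$ are homotopic.
\item Suppose that $V$ has psc, that the metrics on $M$ and $M'$ have $\scal > 4\epsilon$, and that $N_z$ has psc for all $z$ in a subspace $Z^+$ containing $z_0$. Then $\Lambda_{N \cup V}$ and $\Lambda_N$ are homotopic as maps of pairs $(Z,Z^+) \to (\Omega\cD,\Omega\cD^\times)$.
\end{enumerate}
\end{lem}

\begin{proof}
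For $-\infty \leq a \leq b \leq \infty$ consider
\[
N_z \cup (M \times [a,b]) \cup V \cup (M' \times [b,\infty)),
\]
with $x=a$ on $N_z$ and $x=b$ on $V$, and with the same conventions as before. This is a triangle in $\cD$. Its edges $a=b$, $b=\infty$ and $a=-\infty$ are $\ell(N_z \cup V)$, $\ell(N_z)$ and $\ell(V)$ respectively. Therefore
\[
\Lambda_{N \cup V}(z) \simeq \ell(N_z) * \ell(V) * \overline{\ell(V)} * \overline{\ell(N_{z_0})} \simeq \Lambda_N(z),
\]
naturally in $z$, which proves (i).

In the situation of (ii), let $z \in Z^+$. On the cylinders and collars we have $\frac14\scal > \epsilon \geq |dx|$, and elsewhere $\scal>0$ and $dx=0$. So the right-hand side of \eqref{eq:estimate} has a positive lower bound on the whole triangle, locally uniformly in $z$. Thus the triangle lies in $\cD^\times$, and so do both homotopies.
\end{proof}

\subsection{Recognising the index difference}

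Let $\Lambda_W$ be the map of pairs associated with the tautological family of metrics on $W : \emptyset \leadsto \partial W$, with basepoint $h_0$.

\begin{lem}\label{lem:inddiff}
Up to reversal of loops, the composition
\[
(\Riem(W)_g,\Riem^+(W)_g) \xrightarrow{\Lambda_W} (\Omega\cD,\Omega\cD^\times) \xrightarrow{\Omega\ind} (\Omega\cK_1,\Omega\cK_1^\times)
\]
is homotopic, as a map of pairs, to $h \mapsto \beta(D_h)$.
\end{lem}

\begin{proof}
At a finite time $a$, the path $\ell(W,h)$ is the manifold $\widehat{W}$ with the function $a+\chi$. Here $\chi$ is a fixed proper function with $|d\chi| \leq \epsilon$, which vanishes outside the collar and the end. Consider the operators
\[
D_h + (a+t\chi)\gamma, \qquad a \in \bR,\ t \in [0,1].
\]
On the collar and the end, the right-hand side of \eqref{eq:estimate} is at least $\frac14\min\scal(g)-\epsilon > 0$. Elsewhere it equals $\frac14\scal(h)+a^2$. Using a partition of unity, choose a smooth function $r>0$ on $\Riem(W)_g$ such that $\frac14\scal(h)+r(h)^2>0$. Then our operators form a Fredholm family, which is invertible where $h$ has psc and also where $|a| \geq r(h)$.

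Both loops in question therefore consist of invertible operators outside the interval $|a| \leq r(h)$. This includes the return path $\overline{\ell(W,h_0)}$. As $\cK_1^\times$ is contractible, the homotopy classes of the two maps of pairs are determined by their restrictions to $\{(h,a) : |a| \leq r(h)\}$, relative to the subspace where $|a|=r(h)$ or $h$ has psc. These restrictions are the cases $t=1$ and $t=0$ of the family above.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first choose basepoints in \eqref{eq:telescope}. Given $h_p \in \Riem^+(W_p)_g$, use Theorem \ref{thm:chernysh} to pick $h_p^\circ \in \Riem^+(W_p^\circ)_{g^\circ}$ whose image lies in the path component of $h_p$. Let $h_{p+1}$ be its image in $\Riem^+(W_{p+1})_g$.

Each pair in \eqref{eq:telescope} parametrises a family of cobordisms starting at $\emptyset$, so \S\ref{subsec:paths} gives a map from it to $(\Omega\cD,\Omega\cD^\times)$. Moving the basepoint through psc metrics changes this map by a homotopy of maps of pairs. Each arrow in \eqref{eq:telescope} glues on a fixed psc cobordism, namely $S^k \times D^{d-k}$ or $D^{k+1} \times S^{d-k-1}$ together with a cylinder of length zero on $\partial W$. By Lemma \ref{lem:gluing} (ii) the maps are compatible with the arrows up to homotopy. Choosing one homotopy for each arrow, we obtain a map
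\[
(B,T) \lra (\Omega\cD,\Omega\cD^\times)
\]
which restricts to $\Lambda_W$ on $(\Riem(W)_g,\Riem^+(W)_g) \subset (B_0,T_0)$.

Let $\alpha : B \to X$ be the underlying map. The homotopy class of $\alpha|_{B_p}$ does not depend on the fibrewise metric, so to compute it we may take the metric to be a product near $\partial A_p$ and fixed outside $A_p$. The family is then the universal $A_p$-bundle with the fixed cobordism $W_p \setminus \inter A_p$ glued on. Lemma \ref{lem:gluing} (i) shows that $\alpha|_{B_p} \simeq \alpha_{A_p}$. Hence Proposition \ref{prop:extension} applies, and gives the left-hand square of
\[
\xymatrix{
T \ar[r] \ar[d] & T^+ \ar[d] \ar@{-->}[r] & \Omega\cK_1^\times \ar[d] \\
B \ar[r]^-{\alpha} & X \ar[r]^-{\Omega\ind} & \Omega\cK_1.
}
\]
The outer rectangle is the map of pairs just constructed, followed by $\Omega\ind$. Since $\Omega\cK_1^\times$ is contractible, it amounts to a nullhomotopy of the composition $T \to T^+ \to X \to \Omega\cK_1$. The map $T \to T^+$ is acyclic and $\Omega\cK_1$ is an infinite loop space, so restriction
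\[
\mathrm{map}(T^+,\Omega\cK_1) \lra \mathrm{map}(T,\Omega\cK_1)
\]
is a weak equivalence. The nullhomotopy therefore extends over $T^+$. This provides the right-hand square, in such a way that the two squares compose to the outer rectangle.

Now pass to vertical homotopy fibres. The left-hand square identifies the fibre of $T^+ \to X$ with $\Riem^+(W)_g$. By Lemma \ref{lem:inddiff}, the right-hand square induces the map
\[
\pm\inddiff^G_{h_0} : \Riem^+(W)_g \lra \Omega^2\cK_1 \simeq \Omega\cK_0.
\]
Let
\[
\Psi : \Omega^{\infty+1}\MT\theta = \Omega X \lra \Riem^+(W)_g
\]
be the fibre transport of $T^+ \to X$ applied to $h_0$. By naturality of fibre transport and Theorem \ref{thm:index},
\[
\pm\inddiff^G_{h_0} \circ \Psi \simeq \Omega^2\ind \simeq \Omega^{\infty+1}\omega.
\]
The sign depends only on the conventions for orienting loops. If it is negative, we precompose $\Psi$ with the reversal of loops. This proves Theorem \ref{thm:main}. \qed

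\end{document}
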